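\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\fd}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}

\title{Cycle matroid invariants and generous transitivity:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Goodall, Regts and Vena proved that the normalized number of homomorphisms from a graph $F$ to a fixed edge-weighted graph $G$ is determined by the cycle matroid of $F$ precisely when any two vertices of $G$ are exchanged by an automorphism. This settled a question of de la Harpe and Jaeger.

We give a short proof, valid over every field of characteristic zero and for every $G$. After adding a constant to the loop weights of $G$, we read off the required automorphism from a single Whitney flip of two complete graphs, using Lagrange interpolation. Graph algebras, Lov\'asz's theorem on labelled graphs and twin reduction are not needed.

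\noindent \textbf{Keywords.} graph homomorphism, cycle matroid, Whitney flip, generously transitive group

\noindent \textbf{M.S.C. [2020]} Primary 05C60; Secondary 05B35, 05C31
\end{abstract}

\section{Introduction}

\subsection{Cycle matroid invariants}

Graphs are finite, with loops and parallel edges permitted. A graph $F$ has vertex set $V(F)$, edge set $E(F)$ and $c(F)$ connected components. Its \emph{cycle matroid} $M(F)$ records which sets of edges form circuits, and has rank $r(F)=|V(F)|-c(F)$. Following~\cite{GRV16}, we call a function on graphs a \emph{cycle matroid invariant} if it agrees on any two graphs with isomorphic cycle matroids.

For $A\subseteq E(F)$, the \emph{contraction} $F/A$ has the components of $(V(F),A)$ as its vertices and $E(F)\setminus A$ as its edges; any loops and parallel edges that arise are kept. We have $c(F/A)=c(F)$ and $M(F/A)=M(F)/A$. These and the other basic facts about matroids that we use are in Oxley's book~\cite{O11}.

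\subsection{Homomorphism counts and the theorem of Goodall, Regts and Vena}

Fix a field $\fd$ of characteristic zero and write $[n]=\{1,\dots,n\}$, where $n\geq 1$. An \emph{edge-weighted graph} on $[n]$ is given by a symmetric matrix $B\in\fd^{n\times n}$, and we identify it with this matrix. (In~\cite{GRV16} it is denoted by $G(\mathbf 1,B)$.) For a map $\phi:V(F)\to[n]$ and an edge $e$ with ends $x,y$, put $B_{\phi(e)}:=B_{\phi(x),\phi(y)}$. Define
\[
\hom(F,B):=\sum_{\phi:V(F)\to[n]}\ \prod_{e\in E(F)}B_{\phi(e)},
\qquad
h(F,B):=\frac{\hom(F,B)}{n^{c(F)}}.
\]

\begin{example}\label{ex:chromatic}
Let $I$ be the identity matrix and $J$ the all-one matrix. Then $h(F,J)=n^{r(F)}$ is a cycle matroid invariant. So is $h(F,J-I)$, which is the number of proper $n$-colourings of $F$ divided by $n^{c(F)}$.
\end{example}

The automorphism group $\Gamma(B)$ consists of the permutations $\gamma$ of $[n]$ with $B_{\gamma(i),\gamma(j)}=B_{i,j}$ for all $i,j$. It is \emph{generously transitive} if any two vertices are exchanged by one of its elements. De la Harpe and Jaeger~\cite{dlHJ95} showed, for unweighted graphs, that this property makes $h(\,\cdot\,,B)$ a cycle matroid invariant, and asked which graphs give such invariants. The answer is the following theorem.

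\begin{theorem}[Goodall, Regts and Vena~\cite{GRV16}]\label{thm:main}
For a symmetric matrix $B\in\fd^{n\times n}$, the function $h(\,\cdot\,,B)$ is a cycle matroid invariant if and only if $\Gamma(B)$ is generously transitive.
\end{theorem}

The proof in~\cite{GRV16} first merges \emph{twins} (vertices with equal rows in $B$), which introduces vertex weights. It then identifies the graph algebras of Freedman, Lov\'asz and Schrijver~\cite{FLS07} with spaces of invariant tensors. This step rests on a result of Lov\'asz~\cite[Lemma 2.4]{L06}: in a twin-free graph, homomorphism counts from labelled graphs separate the orbits on tuples of vertices. Cai and Govorov~\cite{CG20} later gave an elementary proof of Lov\'asz's result for arbitrary weights, which Young~\cite{Y22} extended to constraint satisfaction problems. Their work can be substituted into the argument of~\cite{GRV16}, but one then still has to prove the orbit theorem, pass from it to flips, and undo the twin reduction.

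Our proof of necessity omits all of these steps and uses only the two short lemmas of Section~\ref{sec:weights}. Their ingredients are familiar. Testing a graph against itself, and contracting edges to enforce injectivity, go back to Lov\'asz~\cite{L67}; see Schrijver~\cite{S09} for edge-weighted graphs. The expansion in Lemma~\ref{lem:shift} is that of Fortuin and Kasteleyn~\cite{FK72} when $B=J$, and related expansions are used by Seppelt~\cite{S23}. The interpolation in Lemma~\ref{lem:transfer} is a form of the Vandermonde argument of~\cite{CG20}; compare also the use of power sums in~\cite{BDP26}. What we add is the removal of twins by a shift of the diagonal, and the application of interpolation directly to the two sides of one flip.

For sufficiency we follow~\cite{dlHJ95,GRV16} in applying Whitney's $2$-isomorphism theorem. An appendix, which the main text does not depend on, shows how to do without this citation as well.

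\section{Shifting and transferring weights}\label{sec:weights}

The first lemma generalizes the passage from $J$ to $J-I$ in Example~\ref{ex:chromatic}.

\begin{lemma}\label{lem:shift}
If $h(\,\cdot\,,B)$ is a cycle matroid invariant, then so is $h(\,\cdot\,,B+zI)$ for every $z\in\fd$.
\end{lemma}

\begin{proof}
Expand the product $\prod_e(B_{\phi(e)}+zI_{\phi(e)})$, and let $A$ be the set of edges at which the second summand is chosen. The factor $\prod_{e\in A}I_{\phi(e)}$ is $1$ if $\phi$ is constant on each component of $(V(F),A)$, and $0$ otherwise. Summing over $\phi$ and dividing by $n^{c(F)}=n^{c(F/A)}$ gives
\[
h(F,B+zI)=\sum_{A\subseteq E(F)}z^{|A|}\,h(F/A,B).
\]
Since $M(F/A)=M(F)/A$, the right-hand side depends only on $M(F)$.
\end{proof}

The second lemma turns equality of homomorphism counts into the existence of a map.

\begin{lemma}\label{lem:transfer}
Suppose that $h(\,\cdot\,,B)$ is a cycle matroid invariant. Let $F$ and $F'$ have the same edge set $E$, the same circuits and the same number of vertices. Then for each $\phi_0:V(F)\to[n]$ there is a map $\psi:V(F')\to[n]$ such that $B_{\psi(e)}=B_{\phi_0(e)}$ for all $e\in E$.
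\end{lemma}

\begin{proof}
In both graphs, replace each edge $e$ by $m_e\geq0$ parallel copies. The two resulting graphs have the same cycle matroid and equally many vertices, hence equally many components. Their homomorphism counts to $B$ are therefore equal. This says that
\begin{equation}\label{eq:poly}
\sum_{\phi:V(F)\to[n]}p\big((B_{\phi(e)})_{e\in E}\big)
=\sum_{\psi:V(F')\to[n]}p\big((B_{\psi(e)})_{e\in E}\big)
\end{equation}
for the monomial $p=\prod_e x_e^{m_e}$. By linearity, \eqref{eq:poly} holds for every polynomial $p$. Let $S$ be the set of entries of $B$, put $w_e:=B_{\phi_0(e)}$, and take
\[
p=\prod_{e\in E}\ \prod_{b\in S\setminus\{w_e\}}\frac{x_e-b}{w_e-b}.
\]
This polynomial is $1$ at $(w_e)_{e\in E}$ and $0$ elsewhere on $S^E$. The left-hand side of~\eqref{eq:poly} is then a positive integer, so it is nonzero in $\fd$. Hence some term on the right is nonzero, and the corresponding $\psi$ is as required.
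\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $F_1,F_2$ be disjoint graphs, and let $x_s,y_s$ be distinct vertices of $F_s$ for $s=1,2$. Form $F$ by identifying $x_1$ with $x_2$ and $y_1$ with $y_2$. Form $F'$ by identifying $x_1$ with $y_2$ and $y_1$ with $x_2$. The passage from $F$ to $F'$ is a \emph{Whitney flip}. In either graph a circuit is a circuit of $F_1$ or of $F_2$, or else the union of an $x_1$--$y_1$ path in $F_1$ and an $x_2$--$y_2$ path in $F_2$. So $F$ and $F'$ have the same circuits. They also have equally many vertices, and therefore $c(F)=c(F')$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $h(\,\cdot\,,B)$ is a cycle matroid invariant. Replacing $B$ by $B+zI$ leaves $\Gamma(B)$ unchanged, and preserves the hypothesis by Lemma~\ref{lem:shift}. As $\fd$ is infinite, we may thus assume that no diagonal entry of $B$ equals an off-diagonal entry. Then
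\begin{equation}\label{eq:rigid}
\text{if $\alpha:[n]\to[n]$ satisfies $B_{\alpha(i),\alpha(j)}=B_{i,j}$ for all $i,j$, then $\alpha\in\Gamma(B)$.}
\end{equation}
Indeed, if $i\neq j$ and $\alpha(i)=\alpha(j)$, then $B_{i,j}$ would equal a diagonal entry.

Fix distinct $u,v\in[n]$. Take two copies of the complete graph on $[n]$ with a loop at every vertex. Glue them $u$ to $u$ and $v$ to $v$ to obtain $F$, and $u$ to $v$ and $v$ to $u$ to obtain its flip $F'$. Let $\phi_0:V(F)\to[n]$ be the identity on each copy, and let $\psi:V(F')\to[n]$ be given by Lemma~\ref{lem:transfer}. The restrictions $\alpha,\beta:[n]\to[n]$ of $\psi$ to the two copies satisfy
\[
B_{\alpha(i),\alpha(j)}=B_{i,j}=B_{\beta(i),\beta(j)}\qquad\text{for all }i,j\in[n],
\]
so they are automorphisms by~\eqref{eq:rigid}. The gluing in $F'$ forces $\alpha(u)=\beta(v)$ and $\alpha(v)=\beta(u)$. Hence the automorphism $\beta^{-1}\alpha$ exchanges $u$ and $v$.

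Now suppose that $\Gamma(B)$ is generously transitive. Whitney's theorem~\cite{W33} (see~\cite[Theorem 5.3.1]{O11}) says that two graphs with isomorphic cycle matroids are related, up to isomorphism and isolated vertices, by a sequence of the following operations:
\begin{itemize}
\item[(i)] identifying a vertex of $F_1$ with a vertex of $F_2$ in a disjoint union $F_1\sqcup F_2$, or the reverse of this;
\item[(ii)] a Whitney flip.
\end{itemize}
Isolated vertices do not affect $h$, so it is enough to check these two operations.

In (i), let $p_s(i)$ be the part of the sum $\hom(F_s,B)$ in which the chosen vertex of $F_s$ is sent to $i$. By transitivity, $p_s(i)=\hom(F_s,B)/n$ for every $i$. The glued graph therefore has homomorphism count
\[
\sum_i p_1(i)p_2(i)=\frac{\hom(F_1,B)\hom(F_2,B)}{n}=\frac{\hom(F_1\sqcup F_2,B)}{n}.
\]
It has one component fewer than $F_1\sqcup F_2$, so $h$ is unchanged.

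In (ii), let $P_s(i,j)$ be the part of the sum $\hom(F_s,B)$ in which $x_s$ is sent to $i$ and $y_s$ to $j$. Composing with an automorphism that exchanges $i$ and $j$ shows that $P_s(i,j)=P_s(j,i)$. Hence
\[
\hom(F,B)=\sum_{i,j}P_1(i,j)P_2(i,j)=\sum_{i,j}P_1(i,j)P_2(j,i)=\hom(F',B).
\]
Since $c(F)=c(F')$, again $h$ is unchanged.
\end{proof}

\section{Concluding remarks}

The shift of the diagonal is what takes care of twins. For the adjacency matrix of the path with centre $1$ and leaves $2,3$, the map $1\mapsto2$, $2\mapsto1$, $3\mapsto1$ preserves all entries, although no automorphism exchanges $1$ and $2$. So~\eqref{eq:rigid} can fail before the shift.

The proof of necessity evaluates $h(\,\cdot\,,B)$ only on graphs with at most $2n-2$ vertices, since adding parallel edges, deleting edges and contracting edges create no new vertices. Consequently, if $h(\,\cdot\,,B)$ depends only on the cycle matroid among graphs of this size, then it does so among all graphs.

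\appendix
\section{Sufficiency without Whitney's theorem}

This appendix gives an alternative to the second half of Section~\ref{sec:proof}. Its decomposition into vertex stars and necklaces is adapted from proofs of Whitney's theorem; see Truemper~\cite{T80}, Wagner~\cite{W85} and~\cite[Section 5.3]{O11}.

Let $\Gamma(B)$ be generously transitive, and let $\A$ be the algebra of $n\times n$ matrices $Q$ with $Q_{\gamma(i),\gamma(j)}=Q_{i,j}$ for all $\gamma\in\Gamma(B)$ and all $i,j$. Every member of $\A$ is symmetric, so $PQ=(PQ)^T=QP$ for $P,Q\in\A$. For a family $W=(W_e)_{e\in E}$ in $\A$, define $\hom(F,W)$ and $h(F,W)$ as before, using the matrix $W_e$ on the edge $e$. Since $B\in\A$, the following lemma implies sufficiency.

\begin{lemma}
If $F$ and $F'$ have the same edge set $E$ and the same circuits, then $h(F,W)=h(F',W)$ for every family $W$ in $\A$.
\end{lemma}

\begin{proof}
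We use induction on $|E|$, ignoring isolated vertices. The calculation for operation~(i) shows that $h$ is multiplicative over blocks, each loop counting as a block. Two distinct edges lie in the same block exactly when they lie on a common circuit. We may therefore assume that each of $F,F'$ is a single block. They have the same rank, so equally many vertices. If there are at most two vertices, the graphs differ only in the names of their vertices. So assume that both are loopless and $2$-connected, with at least three vertices.

Suppose first that no graph $F-v$ has a cut vertex. The set $D$ of edges at a vertex $v$ is a minimal edge cut of $F$, hence of $F'$, so $F'-D$ has two components. The edges in $E\setminus D$ form a single block in $F$, hence also in $F'$. One of the two components thus has no edges, and $D$ is the set of edges at a vertex $v'$ of $F'$. Distinct vertices $v$ give distinct sets $D$. So $v\mapsto v'$ is a bijection preserving incidence with edges, and $h(F,W)=h(F',W)$.

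Suppose instead that some $F-v$ has a cut vertex $w$. Then $F$ is the union of two edge-disjoint connected subgraphs that meet exactly in $v$ and $w$, each with at least two edges. Since $F$ has no cut vertex, the blocks of each subgraph form a chain from $v$ to $w$. Thus $F$ is a \emph{necklace} with these blocks $X_1,\dots,X_k$ as \emph{beads}, where $k\geq2$. That is, each bead has two distinct terminals, and $F$ is formed by joining the beads terminal to terminal in cyclic order. Each bead omits at least two edges of $F$.

The edges of $X_s$ span in $F'$ a subgraph $X'_s$ that is a single block of the same rank, and so has as many vertices as $X_s$. Let $d(x)$ be the number of these subgraphs containing the vertex $x$ of $F'$, and call $x$ \emph{shared} if $d(x)\geq2$. Then $\sum_x d(x)=\sum_s|V(X_s)|=|V(F')|+k$. By $2$-connectivity, each $X'_s$ contains at least two shared vertices. Therefore
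\[
2k=\sum_{x\text{ shared}}2(d(x)-1)\ \geq\sum_{x\text{ shared}}d(x)\ \geq\ 2k.
\]
Equality holds throughout, so each shared vertex lies in exactly two of the $X'_s$, and each $X'_s$ has exactly two shared vertices. As $F'$ is connected, it is a necklace with beads $X'_1,\dots,X'_k$ in some order.

Let $P_s(i,j)$ be the part of $\hom(X_s,W)$ in which the terminals are sent to $i$ and $j$, and define $P'_s$ likewise from $X'_s$. These matrices lie in $\A$, so they are symmetric and commute. Hence
\begin{equation}\label{eq:traces}
\hom(F,W)=\tr(P_1\cdots P_k),\qquad \hom(F',W)=\tr(P'_1\cdots P'_k).
\end{equation}

Choose a circuit $C$ of $F$ with edges in every bead. In both graphs it crosses each bead from one terminal to the other. Fix $s$ and an edge $f\in C\setminus E(X_s)$. In both graphs, delete the edges outside $E(X_s)\cup C$ and contract the edges of $C\setminus E(X_s)$ other than $f$. This leaves $X_s+f$ and $X'_s+f$, with $f$ joining the terminals. These two graphs have the same circuits and fewer edges than $F$. Induction, with an arbitrary $Q\in\A$ on the edge $f$, gives $\tr(P_sQ)=\tr(P'_sQ)$. We can therefore replace $P_s$ by $P'_s$ in the first trace in~\eqref{eq:traces}, one factor at a time. The two traces are equal, and so $h(F,W)=h(F',W)$.
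\end{proof}

\begin{thebibliography}{99}

\bibitem{BDP26} S.~Brinke, A.~Dawar and B.~Pago, Weighted homomorphism counts and semiring semantics: what makes a count count?, arXiv:2612.39923.

\bibitem{CG20} J.-Y.~Cai and A.~Govorov, On a theorem of Lov\'asz that $\hom(\cdot,H)$ determines the isomorphism type of $H$, \emph{Proceedings of ITCS 2020}; full version arXiv:1909.03693.

\bibitem{FK72} C.~M.~Fortuin and P.~W.~Kasteleyn, On the random-cluster model I, \emph{Physica} 57 (1972), 536--564.

\bibitem{FLS07} M.~Freedman, L.~Lov\'asz and A.~Schrijver, Reflection positivity, rank connectivity, and homomorphism of graphs, \emph{J. Amer. Math. Soc.} 20 (2007), 37--51.

\bibitem{GRV16} A.~Goodall, G.~Regts and L.~Vena, Matroid invariants and counting graph homomorphisms, \emph{Linear Algebra Appl.} 494 (2016), 263--273; arXiv:1512.01507.

\bibitem{dlHJ95} P.~de la Harpe and F.~Jaeger, Chromatic invariants for finite graphs: theme and polynomial variations, \emph{Linear Algebra Appl.} 226--228 (1995), 687--722.

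\bibitem{L67} L.~Lov\'asz, Operations with structures, \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 321--328.

\bibitem{L06} L.~Lov\'asz, The rank of connection matrices and the dimension of graph algebras, \emph{European J. Combin.} 27 (2006), 962--970.

\bibitem{O11} J.~Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{S09} A.~Schrijver, Graph invariants in the spin model, \emph{J. Combin. Theory Ser. B} 99 (2009), 502--511.

\bibitem{S23} T.~Seppelt, Logical equivalences, homomorphism indistinguishability, and forbidden minors, arXiv:2302.11290.

\bibitem{T80} K.~Truemper, On Whitney's 2-isomorphism theorem for graphs, \emph{J. Graph Theory} 4 (1980), 43--49.

\bibitem{W85} D.~K.~Wagner, On theorems of Whitney and Tutte, \emph{Discrete Math.} 57 (1985), 147--154.

\bibitem{W33} H.~Whitney, 2-isomorphic graphs, \emph{Amer. J. Math.} 55 (1933), 245--254.

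\bibitem{Y22} B.~Young, Equality on all \#CSP instances yields constraint function isomorphism via interpolation and intertwiners, arXiv:2211.13688.

\end{thebibliography}

\end{document}
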